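\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathsf E}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Jacobians of double covers]{Characterizing Jacobians of ramified and unramified double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

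\begin{abstract}
Krichever characterized the Jacobians of curves with an involution having fixed points by means of degenerate trisecants of the Kummer variety, and asked whether ordinary trisecants can detect unramified double covers. We show that they can. Jacobians of double covers of every topological type are characterized by one trisecant and a shifted algebraic subgroup whose Kummer image is orthogonal to one explicit vector. We also extend the characterization by tangent trisecants to all involutions and remove its reducedness hypothesis. Examples show that our bounds on the number of components of the subgroup are optimal, and that reducedness cannot be removed in the case of a flex.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Schottky problem asks which indecomposable principally polarized abelian varieties (ppav) are Jacobians. Soliton theory has supplied two answers. Shiota \cite{shiota} proved that the KP equation singles out the Jacobians. Krichever \cite{kr-schot,kr-tri} proved the conjecture of Welters \cite{wel} that one trisecant of the Kummer variety does so.

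In \cite{kr-inv} Krichever refined the second answer to a characterization of the Jacobians of curves with involution; see also \cite{kr-icm}. It grew out of the study of turning points of the KP and Toda hierarchies and of their elliptic pole systems \cite{kn,kz,kz2}. His theorems apply only to involutions with fixed points, and he asked whether the fully discrete case of the trisecant theorem could reach unramified covers. The purpose of this paper is to treat all involutions.

\medskip
Let $X=\CC^g/\Lambda$, $\Lambda=\ZZ^g+B\ZZ^g$, be an indecomposable ppav of dimension $g\ge2$, with Riemann theta-function $\theta$ and theta-divisor $\Theta$. Let $K(z)\in\CC^{2^g}$ be the vector of level two theta-functions, so that
\begin{equation}\label{add}
\theta(z+w)\,\theta(z-w)=(K(z),K(w)).
\end{equation}
Its projectivization is the Kummer map. A vector and its image in $X$ are denoted by the same letter, and $\langle v_1,v_2,\dots\rangle$ stands for the Zariski closure of the subgroup of $X$ generated by $v_1,v_2,\dots$. This group need not be connected.

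A trisecant can be (i) a flex, (ii) a tangent line which meets the Kummer variety again, or (iii) a line through three distinct points. These cases correspond to the KP, the 2D Toda and the discrete Hirota equations, and \cite{kr-inv} deals with the first two. In case (i), for instance, the flex provides the directions $U,V$ of the first two KP flows. Theorem 1.1 of \cite{kr-inv} says that the curve has an involution with a fixed point if, for the closure $Y$ of some line $\zeta+\CC U$, the intersection $\Theta\cap Y$ is reduced and
\begin{equation}\label{flex}
\p_V\theta|_{\Theta\cap Y}=0,
\end{equation}
and that all curves with such an involution arise in this way.

Our main result concerns case (iii).

\begin{thm}\label{main1}
An indecomposable ppav $(X,\theta)$ is the Jacobian of a smooth curve with an involution, with or without fixed points, if and only if there exist vectors $a,b,c,\zeta$ and a constant $\alpha\ne0$ such that, for
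$$U=a-b,\qquad W=a+b,\qquad Y=\zeta+\langle U,W\rangle,$$
the following conditions hold:

$(A)$ $K(a),K(b),K(c)$ are distinct collinear points of the Kummer variety;

$(B)$ none of $\theta(z-b)$, $\theta(z-c)$, $\theta(z+c)$ vanishes identically on a component of $Y$, and
\begin{equation}\label{B1}
\theta(z+U+c)\,\theta(z-c)=\alpha\,\theta(z+U-c)\,\theta(z+c),\qquad z\in Y;
\end{equation}

$(C)$ $Y$ has at most eight components.

\smallskip
Moreover, $X$ is the Jacobian of a curve with a fixed point free involution if and only if $(A)$ and $(B)$ can be satisfied with $\dim\langle c\rangle>g/2$. It is the Jacobian of a double cover of a curve of genus $h$ if and only if $(A)$ and $(B)$ can be satisfied with $\dim\langle c\rangle=h$ and $\dim Y=g-h$.
\end{thm}

No reducedness or general position is required of the divisors cut out on $Y$, and $Y$ may be finite. By \eqref{add}, equation \eqref{B1} has the geometric form
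\begin{equation}
\bigl(K(z),\,K(c+U/2)-\alpha K(c-U/2)\bigr)=0,\qquad z\in Y+U/2 .
\end{equation}

Unramified covers can be reached in case (ii) as well. The obstacle found in \cite{kr-inv} disappears once $Y$ is allowed to have two components.

\begin{thm}\label{main2}
An indecomposable ppav $(X,\theta)$ is the Jacobian of a smooth curve with an involution, with or without fixed points, if and only if there exist vectors $a,b$ and $V\neq0$, a constant $\beta\ne0$, and a coset $Y$ of a positive-dimensional algebraic subgroup containing $U=a-b$, such that:

$(A)$ $a\pm b,\,2b\notin\Lambda$, and $\p_VK(b)=\lambda_1K(a)+\lambda_2K(b)$ with $\lambda_1\ne0$;

$(B)$ $\Theta\cap Y$ and $(\Theta+U)\cap Y$ are divisors on $Y$ without common components, and the equation
\begin{equation}\label{B2}
(\p_V\theta(z))^2+\beta\,\theta(z+U)\,\theta(z-U)=0
\end{equation}
holds on the scheme $\Theta\cap Y$;

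$(C)$ $Y$ has at most two components.

\smallskip
Moreover, the curve has an involution with fixed points if and only if $Y$ can be chosen connected.
\end{thm}

Theorem 1.2 of \cite{kr-inv} corresponds to the case where $Y$ is connected and $\Theta\cap Y$ is reduced.

\begin{rem}
The proofs also describe what happens without $(C)$. Conditions $(A)$ and $(B)$ imply that the curve is a cover of some degree $d$ of a curve with involution. The number of components of $Y$ is divisible by $d^2$ in Theorem \ref{main1}, and by $d$ in Theorem \ref{main2}.
\end{rem}

One might hope that the equations alone, imposed along the single direction $U$, force an involution. This is false in each of the three cases. The bounds in $(C)$ are also optimal.

\begin{thm}\label{main3}
Each of the following occurs for the Jacobian of a curve without involutions.

$(1)$ Conditions $(A)$, $(B)$ of Theorem \ref{main1} hold with $Y$ having nine components, and conditions $(A)$, $(B)$ of Theorem \ref{main2} hold with $Y$ having three components.

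$(2)$ The genus is $3$, and the conditions of Theorem \ref{main1} hold with $Y$ replaced by a shifted elliptic curve $\zeta+\langle U\rangle$.

$(3)$ The genus is $3$, condition $(A)$ of Theorem \ref{main2} holds, and \eqref{B2} holds for a shifted elliptic curve $Y=\zeta+\langle U\rangle$ which meets $\Theta$ transversally.

$(4)$ The genus is $3$, the vectors $U,V$ are the directions of the first two KP flows, and \eqref{flex} holds scheme-theoretically for a shifted elliptic curve $Y=\zeta+\CC U$ such that $\Theta\cap Y$ is a triple point.
\end{thm}

\begin{rem}
By (4), reducedness cannot be omitted from \cite[Theorem 1.1]{kr-inv}. By (3), the hypothesis in \cite[Theorem 1.2]{kr-inv} that $\Theta\cap Y$ is not invariant under the shift by $U$ must be read as the absence of common components. This is how it is interpreted in Section 4 of that paper.
\end{rem}

As in \cite{kr-inv}, we obtain the involution by comparing the Baker--Akhiezer function with its dual along $Y$. There the comparison is made for normalized formal series and completed by the theory of commuting operators. We work instead at a general point of the curve and use the inversion of the Fourier--Mukai transform \cite{mukai}. For elliptic pole systems this transform was used in \cite{bn,pen}.

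\section{Preliminaries}

\subsection*{Trisecants of Jacobians}
Let $\G$ be a smooth curve of genus $g$ and $X=J(\G)$. Points of $\G$ are lifted to the universal cover, on which we fix a coordinate $t$. Then $p-q\in\CC^g$ denotes the Abel integral from $q$ to $p$, and the prime form is a skew function $E(p,q)=t(p)-t(q)+\cdots$.

Let $L_z$ be the line bundle of degree $g-1$ attached to $z\in X$ by Riemann's theorem. Thus $\theta(z)=0$ if and only if $h^0(L_z)>0$, and
$$L_{z+p-q}=L_z(p-q),\qquad L_{-z}=\omega_\G\otimes L_z^{-1}.$$
The function $p\mapsto\theta(z+P-p)$ is a section of $L_z(P)$, and it is nonzero exactly when $h^0(L_z(P))=1$.

We use the trisecant theorem in the following form.

\begin{thm}[Krichever \cite{kr-tri}]\label{tri}
Under condition $(A)$ of Theorem \ref{main1} or \ref{main2}, $X$ can be identified with the Jacobian of a smooth curve $\G$ in such a way that:

$(1)$ in the first case, there are distinct points $P_1,P_2,Q_1,Q_2$ with
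\begin{equation}\label{abc}
U=P_2-P_1,\quad W=Q_2-Q_1,\quad b-c=P_1-Q_1,\quad b+c=Q_2-P_2;
\end{equation}

$(2)$ in the second case, $U=P_2-P_1$ for distinct points $P_1,P_2$, and $V$ is tangent to the Abel image of $\G$ at $P_1$.
\end{thm}

The description of the vectors comes from the construction of $\G$ as a spectral curve in \cite{kr-tri}. Part (1) is stated in this form in \cite[Section 4]{acs}, and part (2) is the form used in \cite{kr-inv}. We choose the lifts of the points so that the equalities hold in $\CC^g$.

Conversely, any four (respectively, two) distinct points give vectors satisfying $(A)$, by Fay's identity \cite{fay}. With the notation
$$\phi(z,p)=\theta(z+P_1-p),\qquad \phi^*(z,p)=\theta(z-P_2+p),$$
this identity reads
\begin{multline}\label{fay}
E(P_1,Q)E(P_2,p)\,\phi(z+U,Q)\,\phi(z,p)\\
-E(P_2,Q)E(P_1,p)\,\phi(z,Q)\,\phi(z+U,p)\\
=E(P_1,P_2)E(Q,p)\,\theta(z)\,\theta(z+P_1+P_2-Q-p).
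\end{multline}
Let $T$ and $S$ denote the shifts of $z$ by $U$ and $W$. The substitution
\begin{equation}\label{subst}
z\mapsto-z,\qquad P_1\leftrightarrow P_2,\qquad Q_1\leftrightarrow Q_2
\end{equation}
preserves $T$ and $S$, and turns identities for $\phi$ into identities for $\phi^*$.

\subsection*{The Baker--Akhiezer function and its dual}
We treat both cases together. There are $r=2$ pairs of marked points in the first case. In the second $r=1$, and everything involving $Q_i,W,y,m$ is to be omitted.

Let $A\subset X$ be an abelian subvariety, possibly zero, modulo which $U$ and $W$ have finite order, and let $\fa\subset\CC^g$ be its tangent space. Fix $z_0$ and let $z$ vary in $z_0+\fa$. For a function $F$ on $\CC^g$ write $F_{n,m}(z)=F(z+nU+mW)$. We assume that no $\theta_{n,m}$ vanishes identically on $z_0+\fa$. Put
$$x=c_1\frac{E(P_1,p)}{E(P_2,p)},\qquad y=c_2\frac{E(Q_1,p)}{E(Q_2,p)},\qquad x^*=\frac{c_3}x,\qquad y^*=\frac{c_4}y,$$
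where the nonzero constants $c_i$ will be chosen later. The Baker--Akhiezer function and its dual, with denominators cleared, are
\begin{equation}
\psi_{n,m}(z,p)=x^ny^m\phi_{n,m}(z,p),\qquad
\psi^*_{n,m}(z,p)=(x^*)^n(y^*)^m\phi^*_{n,m}(z,p).
\end{equation}
The automorphy factors of $\psi_{n,m}$ in $p$ do not depend on $n,m$. So all $\psi_{n,m}$ are meromorphic sections of $L_z(P_1)$, regular away from the marked points. Their orders and leading coefficients at these points are, up to nonzero constant factors,
\begin{equation}\label{lead}
\begin{array}{c|cccc}
 &P_1&P_2&Q_1&Q_2\\ \hline
\text{order}&n&-n&m&-m\\
\text{coefficient}&\theta_{n,m}&\theta_{n-1,m}&\rho_{n,m}&\rho_{n,m-1}
\end{array}
\end{equation}
Here and below
$$\rho(z)=\theta(z+P_1-Q_1),\qquad\rho^*(z)=\theta(z+Q_2-P_2).$$

\subsection*{Bloch properties}
Consider the lattice
$$\Lambda'=\{(v,n,m)\in\fa\times\ZZ^r:\ v+nU+mW\in\Lambda\}.$$
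Its projection $\Lambda''\subset\ZZ^r$ has finite index $N$, equal to the order of the subgroup of $X/A$ generated by $U,W$. Suppose that $v+nU+mW=j+Bk$ with $j,k\in\ZZ^g$. Under the shift of the argument and of the indices by $(v,n,m)$, the ratios $\psi/\theta$ and $\psi^*/\theta$ are multiplied by
\begin{equation}\label{mult}
x^ny^me^{2\pi i(k,\,p-P_1)}\qquad\text{and}\qquad (x^*)^n(y^*)^me^{2\pi i(k,\,P_2-p)}.
\end{equation}
These are characters of $\Lambda'$. Let $\mu(p)$ and $\mu^*(p)$ be their classes in
$$G=\Hom(\Lambda',\CC^*)\big/\{e^{\ell(v)}:\ \ell\text{ a linear form on }\fa\}.$$
The classes do not depend on the lift of $p$, since a change of lift multiplies all $\psi_{n,m}$ by one factor of the form ${\rm const}\cdot e^{\ell(z)}$, and likewise for $\psi^*$. By \eqref{mult}, the product $\mu(p)\mu^*(p)$ is a constant $\mu_0\in G$.

The group $G$ is an extension of $\Pic^0(A)$ by the torus $\Hom(\Lambda'',\CC^*)$. Let $\overline G$ be its compactification as a $(\PP^1)^r$-bundle. By \eqref{mult}, $\mu$ extends to a nonconstant holomorphic map $\G\to\overline G$. Let $\G'$ be the normalization of the image, and let $f:\G\to\G'$ be the induced map. Denote its degree by $d$.

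\begin{lm}\label{degree}
The map $f$ is totally ramified at the marked points, and $d^{\,r}$ divides $N$.
\end{lm}

\begin{proof}
The orders of the fibre coordinates of $G$ at a point $p$ of $\G$ or of $\G'$ define a homomorphism $o_p:\Lambda''\to\ZZ$. We have $o_p=e_p\,o_{f(p)}$, where $e_p$ is the ramification index. By \eqref{mult}, $o_p$ equals $n,-n,m,-m$ at $P_1,P_2,Q_1,Q_2$ respectively, and is zero elsewhere. None of these homomorphisms is a positive multiple of another. Hence each marked point is alone in its fibre and has $e_p=d$. It follows that $\Lambda''\subset d\ZZ^r$.
\end{proof}

\begin{lm}\label{recon}
Suppose that for general $q\in\G$ there is a finite expansion
\begin{equation}\label{exp}
\psi^*_{n,m}(z,q)=\sum_j\gamma_j\,e^{\ell_j(z)}\,\psi_{n,m}(z,p_j),\qquad z\in z_0+\fa,
\end{equation}
in which the constants $\gamma_j$, the linear forms $\ell_j$ and the unmarked points $p_j$ do not depend on $n,m$. Then $\G'$ has an involution $\s$ which exchanges $f(P_1)$ with $f(P_2)$ and $f(Q_1)$ with $f(Q_2)$. If $d=1$, then $L_z\otimes\s^*L_z=\omega_\G$ for all $z\in z_0+\fa$.
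\end{lm}

\begin{proof}
For general $q$ the left hand side is not identically zero, because $\phi^*(z,P_2)=\theta(z)$. Eigenvectors of $\Lambda'$ with distinct characters are linearly independent. So we may keep in \eqref{exp} only the terms which have the same character as the left hand side. For these terms $\mu(p_j)=\mu^*(q)=\mu_0\,\mu(q)^{-1}$.

Therefore the involution $u\mapsto\mu_0u^{-1}$ of $\overline G$ preserves the irreducible curve $\mu(\G)$. It induces an automorphism $\s$ of $\G'$ with $\s^2=1$. Since $o_{\s(p)}=-o_p$, this automorphism exchanges the marked points as stated. In particular $\s\ne1$.

Let $d=1$. For general $q$ all the remaining $p_j$ equal $\s(q)$, so
\begin{equation}\label{proj}
(\psi^*_{0,0}:\dots:\psi^*_{k,0})(z,q)=(\psi_{0,0}:\dots:\psi_{k,0})(z,\s(q)).
\end{equation}
Take $z$ with $\theta_{n,0}(z)\neq0$ for all $n$. By \eqref{lead}, the sections on the right form a basis of $H^0(L_z(P_1+kP_2))$. In the same way those on the left form a basis of $H^0(L_{-z}(P_2+kP_1))$. For $k\ge g$ these systems have no base points, and \eqref{proj} gives $\s^*L_z=L_{-z}$. By continuity this holds for all $z\in z_0+\fa$.
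\end{proof}

\subsection*{The Fourier--Mukai transform}
The next lemma, a special case of the inversion principle of \cite{mukai}, is our source of expansions \eqref{exp}. We give a direct proof.

Let $\dim A>0$ and $Y_0=z_0+A$. Let $\MM$ be the line bundle on $Y_0\times\G$ of which $\phi$ is a section, and put $\MM_p=\MM|_{Y_0\times p}$. The map $p\mapsto\MM_p$ is nonconstant, since $\G$ generates $X$ and $X\to\Pic^0(A)$ is surjective.

Let $\LL$ be the line bundle on $Y_0$ of which $\phi^*(\cdot,q)$ is a section, and let
$$Z=\{p\in\G:\ \MM_p\cong\LL\}.$$
This set is finite, possibly empty. As $\LL$ varies with $q$, for general $q$ the set $Z$ contains neither marked points nor critical points of the map $p\mapsto\MM_p$. We fix such a $q$. For $p\in Z$, an isomorphism $\MM_p\to\LL$ is given by multiplication by $e^{\ell_p(z)}$ for a linear form $\ell_p$.

\begin{lm}\label{FM}
$(1)$ Let $\Delta$ be a divisor of degree at least $g$ supported at the marked points, and let $\mathcal E_\Delta=\pr_{1*}\MM(\Delta)$. Every homomorphism $\mathcal E_\Delta\to\LL$ is a linear combination of the evaluations $s\mapsto e^{\ell_p}s(p)$, $p\in Z$.

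$(2)$ Let $I\subset\OO_{Y_0}$ be the ideal generated by all $\phi(\cdot,p)$, $p\in\G$. Suppose that its zero set has codimension at least two. Then every section of $I\otimes\LL$ is a linear combination of the sections $e^{\ell_p}\phi(\cdot,p)$, $p\in Z$.
\end{lm}

\begin{proof}
In case (2) put $\Delta=0$. Let
$$\mathcal N=\MM^{-1}\otimes\omega_\G(-\Delta),\qquad \mathcal F=R^1\pr_{1*}\mathcal N,\qquad\mathcal G=\mathcal N\otimes\LL.$$
In both cases $\mathcal N$ has no sections on a general curve $z\times\G$. Hence $\pr_{1*}\mathcal N=0$ and $H^0(\mathcal F\otimes\LL)=H^1(\mathcal G)$.

Now use the second projection. The restriction of $\mathcal G$ to $Y_0\times p$ lies in $\Pic^0(Y_0)$, and has no cohomology unless $p\in Z$. So $\pr_{2*}\mathcal G=0$, the sheaf $\mathcal T=R^1\pr_{2*}\mathcal G$ is supported on $Z$, and $H^1(\mathcal G)=H^0(\mathcal T)$.

Let $t$ be a local coordinate vanishing at $p\in Z$. The kernel of $t^k$ on $\mathcal T_p$ is $H^0(t^{-k}\mathcal G/\mathcal G)$. For $k=1$ it is spanned by the class $\delta_p$ of a simple pole along $Y_0\times p$. For $k=2$ it is no larger: since $p$ is not a critical point, a trivialization of $\mathcal G|_{Y_0\times p}$ does not extend to first order. Thus $\mathcal T_p=\CC\delta_p$, and the classes $\delta_p$ span $H^0(\mathcal F\otimes\LL)$. The Serre pairing of $\delta_p$ with a section $s$ of $\MM(\Delta)$ is a nonzero constant times $e^{\ell_p}s(p)$.

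In case (1), $\mathcal F$ is dual to the vector bundle $\mathcal E_\Delta$, and the assertion follows.

In case (2), $\mathcal F$ is locally generated by the classes of simple poles at any $g+1$ distinct points of $\G$. So the pairing with $\phi$ maps $\mathcal F$ onto $I$. The fibre of $\mathcal F$ at $z$ has dimension $h^0(L_z(P_1))$, hence $\mathcal F$ is invertible outside the zero set of $I$. Since $\pr_{1*}\mathcal N=0$, the sheaf $\mathcal F$ is locally the cokernel of an injective map of free modules. By the Auslander--Buchsbaum formula it has no associated points of codimension two or more. Therefore it is torsion free of rank one, and $\mathcal F\to I$ is an isomorphism. This isomorphism sends $\delta_p$ to a multiple of $e^{\ell_p}\phi(\cdot,p)$.
\end{proof}

\subsection*{The shifted Prym variety}
Let $\s$ be an involution of $\G$, and let $\varpi:\G\to\G_0$ be the quotient map, with $\G_0$ of genus $h$. We recall some facts from \cite{mum1,mum2}. If $\varpi_*\OO_\G=\OO\oplus\eta^{-1}$, then $\omega_\G=\varpi^*(\omega_{\G_0}\otimes\eta)$ and $h^0(\omega_{\G_0}\otimes\eta)=g-h$. The kernel of $\Nm:J(\G)\to J(\G_0)$ has dimension $g-h>0$ and is generated by the points $\s(P)-P$. It is connected if $\s$ has fixed points. Otherwise it has two components, and all $\s(P)-P$ lie outside the identity component.

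Consider its coset
$$\Pi=\{z\in X:\ \Nm L_z=\omega_{\G_0}\otimes\eta\}.$$
The involution $\iota$ of $X$ defined by $L_{\iota(z)}=\s^*L_{-z}$ has linear part $-\s$, preserves $\Theta$, and fixes $\Pi$ pointwise. We call $P\in\G$ \emph{ordinary} if $\s(P)\ne P$ and $\varpi(P)$ is not a base point of $|\omega_{\G_0}\otimes\eta|$.

\begin{lm}\label{prym}
If $P,Q$ are distinct ordinary points, then $\theta(z)$ and $\theta(z+P-Q)$ define divisors on $\Pi$ without common components.
\end{lm}

\begin{proof}
The effective divisors $D$ with $\varpi_*D\in|\omega_{\G_0}\otimes\eta|$ form a family of dimension $g-h-1$. So no component of $\Pi$ lies in $\Theta$. Those $D$ which contain a given ordinary point form a family of dimension at most $g-h-2$.

Let $z\in\Pi$ be a common zero of the two functions. If $h^0(L_z(P))=1$, the section of $L_z(P)$ vanishes at $P$ and at $Q$, so $h^0(L_z(-Q))>0$. Otherwise $h^0(L_{-z}(-P))>0$ by Riemann--Roch, that is, $h^0(L_z(-\s(P)))>0$. Hence the common zeros have codimension at least two. Since $\Theta$ meets each component of $\Pi$ in a divisor, the second function cannot vanish identically on a component either.
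\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s1}

We start with the ``only if'' assertions. Let $\s$ be an involution of $\G$. Take distinct ordinary points $P_1$, $P_2=\s(P_1)$, $Q_1$, $Q_2=\s(Q_1)$, and define $a,b,c$ by \eqref{abc}. Then $(A)$ holds. After the change of variable $z\mapsto z+b$, condition $(B)$ says that $\theta,\rho,\rho^*$ do not vanish identically on any component of $Y-b$, and that
\begin{equation}\label{B1'}
\rho\;T\rho^*=\alpha\,\rho^*\,T\rho\qquad\text{on }Y-b.
\end{equation}

We check this on all of $\Pi$. The non-vanishing follows from Lemma \ref{prym}. For $v\in\CC^g$ consider the rational function on $X$
$$R_v(z)=\frac{\theta(z+U+v)\,\theta(z)}{\theta(z+v)\,\theta(z+U)}.$$
The automorphism $-\s$ of $X$ fixes $U$ and exchanges $P_1-Q_1$ with $Q_2-P_2$. Since $\iota$ preserves $\Theta$, the functions $R_{Q_2-P_2}\circ\iota$ and $R_{P_1-Q_1}$ have the same divisor. Their ratio is thus a constant $\alpha\neq0$. Restricting to $\Pi$ we obtain \eqref{B1'}.

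Now take $P_1$ and $Q_1$ very general. There are only countably many algebraic subgroups of $X$, and one which contains $\s(P)-P$ for infinitely many $P$ contains $\ker\Nm$. Hence $\langle U,W\rangle=\ker\Nm$. In the same way $2c=Q_1+Q_2-P_1-P_2$ generates a dense subgroup of $\varpi^*J(\G_0)$. For $\zeta\in\Pi+b$ we get $Y=\Pi+b$. This has at most two components, $\dim Y=g-h$, and $\dim\langle c\rangle=h$. If $\s$ has no fixed points, then $h=(g+1)/2$. All the ``only if'' assertions are proved.

\medskip
For the converse assume $(A)$ and $(B)$, and take $\G$ and the marked points from Theorem \ref{tri}. Let $A$ be the identity component of $\langle U,W\rangle$ and let $z_0=\zeta-b$. Then $N$ is the number of components of $Y$. Fix the constants $c_i$ by setting
\begin{gather*}
x=\frac{E(P_2,Q_1)E(P_1,p)}{E(P_1,Q_1)E(P_2,p)},\qquad
y=\frac{E(P_1,Q_2)E(Q_1,p)}{E(P_1,Q_1)E(Q_2,p)},\\
x^*=\frac1{\alpha\e x},\qquad y^*=\frac1{\e y},\qquad\text{where}\quad
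\e=\frac{E(P_1,Q_1)E(P_2,Q_2)}{E(P_1,Q_2)E(P_2,Q_1)}.
\end{gather*}
The Baker--Akhiezer function satisfies a well-known discrete Schr\"odinger equation (cf.\ \cite{gk}). The role of \eqref{B1} is to make the dual function satisfy the same equation.

\begin{lm}\label{same}
Both $\psi$ and $\psi^*$ are solutions of
\begin{multline}\label{schr}
\theta_{n,m+1}\bigl(\rho_{n+1,m}\psi_{n,m}-\rho_{n,m}\psi_{n+1,m}\bigr)\\
=\theta_{n,m}\bigl(\rho_{n+1,m}\psi_{n,m+1}-\e\rho_{n,m}\psi_{n+1,m+1}\bigr)
\end{multline}
for $z\in z_0+\fa$.
\end{lm}

\begin{proof}
Write \eqref{fay} for $(z,Q_1)$ and for $(z+W,Q_2)$. The last theta factor is the same in both identities, and $\phi(z,Q_1)=\phi(z+W,Q_2)=\rho(z)$. Eliminating the common factor gives
$$S\theta\cdot(T\rho\cdot\phi-x\rho\cdot T\phi)=y\,\theta\cdot(T\rho\cdot S\phi-\e x\rho\cdot TS\phi).$$
This is \eqref{schr} for $\psi$. The substitution \eqref{subst} preserves $\e$ and replaces $\phi,\rho,x,y$ by $\phi^*,\rho^*,(\e x)^{-1},(\e y)^{-1}$. By \eqref{B1'} we have $T\rho^*/\rho^*=\alpha\,T\rho/\rho$ on $Y-b$. This gives \eqref{schr} for $\psi^*$.
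\end{proof}

Fix a general point $q\in\G$. Let $\Delta=k(P_1+P_2+Q_1+Q_2)$ with $k$ large, so that $\mathcal E_\Delta$ has rank $4k+1$. By \eqref{lead} and $(B)$, the sections $\psi_{n,m}$ with $nm=0$ and $|n|,|m|\le k$ are linearly independent for general $z$. They form a meromorphic frame of $\mathcal E_\Delta$ over $z_0+\fa$. Define a meromorphic linear functional $\Phi$, compatibly for all $k$, by
\begin{equation}\label{Phi}
\Phi(\psi_{n,m})=\psi^*_{n,m}(z,q)
\end{equation}
for $nm=0$.

None of the four coefficients of \eqref{schr} vanishes identically, so a solution is determined by its values on the cross $nm=0$. By Lemma \ref{same}, equality \eqref{Phi} therefore holds for all $n,m$. Under $\Lambda\cap\fa$ the ratios $\psi_{n,m}/\psi_{0,0}$ and $\psi^*_{n,m}/\psi^*_{0,0}$ have the same multipliers. Hence $\Phi$ descends to a meromorphic homomorphism $\mathcal E_\Delta\to\LL$ on $Y_0$.

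The next lemma is the reason why no hypothesis on the divisors is needed.

\begin{lm}\label{holo}
If $\dim A>0$, then $\Phi$ has no poles.
\end{lm}

\begin{proof}
Let $D\subset Y_0$ be an irreducible divisor, and let $\Sigma$ be the set of $(n,m)$ for which $\theta_{n,m}\rho_{n,m}$ vanishes on $D$. The divisor of $\theta\rho$ on $Y-b$ has finitely many components. So $\Sigma$ is a finite union of cosets of the stabilizer of $D$ in $\ZZ^2$. This stabilizer has rank at most one, for otherwise $D$ would be invariant under $A$. Hence $\Sigma$ lies in a strip
$$|u_1n+u_2m|\le C,\qquad(u_1,u_2)\ne(0,0).$$

Take $z\in D$ such that $\theta_{n,m}(z)\rho_{n,m}(z)\ne0$ for all $(n,m)\notin\Sigma$. Let $\WW$ be the union of the stalks at $z$ of all $\mathcal E_\Delta$. We claim that the $\psi_{n,m}$ generate $\WW$ over the local ring $\OO_z$. By \eqref{Phi}, this implies that $\Phi$ is holomorphic at $z$, and so has no pole along $D$.

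Suppose first that $u_2\ne0$. Call $(n,m)$ good if the ray $\{(n',m):n'\ge n-1\}$ does not meet $\Sigma$. On the set of good pairs $n$ is unbounded below, and $m$ is unbounded both above and below.

Let $\WW^{n,m}\subset\WW$ consist of the sections of $\MM(-nP_1-mQ_1+mQ_2)$ with a pole of any order at $P_2$. For a good pair this module is generated by the $\psi_{n',m}$ with $n'\ge n$. Indeed, by \eqref{lead} these sections belong to $\WW^{n,m}$, and their leading coefficients at $P_2$ are units of $\OO_z$. Subtracting their multiples from a given section, we reduce the order of its pole at $P_2$ to at most $n-1$. The remainder is a family of sections of the bundles $L_{z'+(n-1)U+mW}$ with $z'$ near $z$. It is zero, since $\theta_{n-1,m}(z)\ne0$.

Let $\mathcal R$ be the ring of regular functions on $\G\setminus P_2$, and consider its fractional ideals
$$J^{n,m}=H^0\bigl(\G\setminus P_2,\ \OO(-nP_1-mQ_1+mQ_2)\bigr).$$
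They are invertible, so $\WW^{n,m}=J^{n,m}\WW^{0,0}$. In the Dedekind ring $\mathcal R$ the sum of fractional ideals corresponds to the maximum of divisors. Hence the sum of the $J^{n,m}$ over the good pairs consists of all rational functions regular outside the marked points. Consequently the sum of the corresponding modules $\WW^{n,m}$ is $\WW$. This proves the claim when $u_2\neq 0$.

If $u_2=0$, the same argument applies with vertical rays, with $Q_2$ in place of $P_2$, and with $\rho$ in place of $\theta$.
\end{proof}

\begin{cor}
For general $q$ there is an expansion \eqref{exp}.
\end{cor}

\begin{proof}
Let $\dim A>0$. By Lemmas \ref{holo} and \ref{FM}(1), on each $\mathcal E_\Delta$ the functional $\Phi$ is a linear combination of the evaluations at the points of $Z$. For large $\Delta$ these evaluations are linearly independent, so the coefficients do not depend on $\Delta$. Then \eqref{Phi} is the required expansion.

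Let $A=0$. Then $\Phi$ is a functional on the space $\WW$ of meromorphic sections of $L_{z_0}(P_1)$ regular outside the marked points, and the $\psi_{n,m}$ span $\WW$. The multipliers \eqref{mult} of $(0,N,0)\in\Lambda'$ are rational functions $F$ and $F^*$ on $\G$ with divisors $\pm N(P_1-P_2)$. By \eqref{Phi}, $\Phi(Fs)=F^*(q)\Phi(s)$ for all $s\in\WW$. So $\Phi$ factors through $\WW/(F-F^*(q))\WW$. For general $q$ the function $F-F^*(q)$ has simple unmarked zeros, and $\Phi$ is a combination of the evaluations at them.
\end{proof}

We can now apply Lemmas \ref{degree} and \ref{recon}. If $(C)$ holds, then $d^2\le8$. For $d=1$ the curve $\G=\G'$ has the involution $\s$. For $d=2$ it has the involution of the double cover $f$. This proves the first assertion of the theorem.

For the other assertions we do not assume $(C)$. Suppose that $d>1$, and let $g'$ be the genus of $\G'$. Since $f$ is totally ramified at four points, the Riemann--Hurwitz formula gives $g\ge dg'+d-1>2g'$. Total ramification also shows that $dU$, $dW$ and $2dc$ lie in $f^*J(\G')$. Thus both $\dim Y$ and $\dim\langle c\rangle$ are smaller than $g/2$.

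Each of the remaining hypotheses therefore forces $d=1$. Let $h_0$ be the genus of $\G/\s$. Since $\s$ exchanges the marked points in pairs, $U,W\in\ker\Nm$ and $2c\in\varpi^*J(\G/\s)$. Hence
$$\dim Y\le g-h_0,\qquad\dim\langle c\rangle\le h_0.$$
If $\dim\langle c\rangle>g/2$, then $h_0>g/2$, and $\s$ has no fixed points by the Riemann--Hurwitz formula. If $\dim\langle c\rangle=h$ and $\dim Y=g-h$, then $h_0=h$. This completes the proof of Theorem \ref{main1}.\qed

\section{Proof of Theorem \ref{main2}}\label{s2}

We first record three consequences of Fay's identity. Let $V_i$ be the derivative of the Abel map at $P_i$, and write $\p_i=\p_{V_i}$. Put $E_{12}=E(P_1,P_2)$ and
$$x=\frac{E(P_1,p)}{E_{12}\,E(P_2,p)}.$$
The sign $\equiv$ denotes congruence modulo $\theta(z)$. Differentiating \eqref{fay} in $Q$ at $Q=P_2$, and then applying \eqref{subst}, we get
\begin{align}
\p_2\theta\cdot\phi&\equiv x\,\theta(z-U)\,T\phi,\label{T1}\\
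\p_1\theta\cdot\phi^*&\equiv (E_{12}^2\,x)^{-1}\,\theta(z-U)\,T\phi^*.\label{T2}
\end{align}
Differentiating \eqref{T1} in $p$ at $p=P_1$ gives
\begin{equation}\label{T3}
E_{12}^2\,\p_1\theta\,\p_2\theta\equiv-\theta(z+U)\,\theta(z-U).
\end{equation}
After rescaling $\beta$ we may take $V=V_1$. By \eqref{T3}, equation \eqref{B2} then becomes
\begin{equation}\label{B2'}
\p_1\theta\,(\p_1\theta-\kappa\,\p_2\theta)\equiv0\quad\text{on }Y,\qquad\kappa=\beta E_{12}^2\ne0.
\end{equation}

For the ``only if'' part let $P_1$ be ordinary, $P_2=\s(P_1)$ and $Y=\Pi$. Conditions $(A)$ and $(C)$ hold, and the first part of $(B)$ is Lemma \ref{prym}. Define $\kappa\neq0$ by $\s V_1=-\kappa V_2$. The differential of $\iota$ changes the sign of the vector $V_+=V_1-\kappa V_2$. Near a point of $\Pi$ we have $\theta\circ\iota=u\theta$ with a unit $u$. Since no component of $\Pi$ lies in $\Theta$, we have $u|_\Pi=1$. Differentiation along $V_+$ gives $-2\p_{V_+}\theta=\theta\,\p_{V_+}u$ on $\Pi$, which implies \eqref{B2'}. If $\s$ has fixed points, then $Y$ is connected.

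\medskip
Conversely, assume $(A)$ and $(B)$, and take $\G,P_1,P_2$ from Theorem \ref{tri}. Let $Y_0=z_0+A$ be a component of $Y$. A divisor on a smooth variety has no embedded points. So, by $(B)$, the functions $\theta(z\pm U)$ are not zero divisors on the scheme $\Theta\cap Y$. By \eqref{T3}, neither are $\p_1\theta$ and $\p_2\theta$. Hence \eqref{B2'} gives $\p_1\theta\equiv\kappa\,\p_2\theta$ on $Y$. With $x^*=(\kappa E_{12}^2x)^{-1}$, congruence \eqref{T2} takes the same form as \eqref{T1}:
\begin{equation}\label{T4}
\p_2\theta\cdot\phi^*\equiv x^*\,\theta(z-U)\,T\phi^*\qquad\text{on }Y.
\end{equation}

Let $I$ be the ideal sheaf generated by all $\phi(\cdot,p)$ on the preimage of $Y$ in $\CC^g$. It contains $\phi(z,P_1)=\theta(z)$ and $\phi(z,P_2)=\theta(z-U)$, so its zero set has codimension at least two.

\begin{lm}\label{ideal}
For every $q\in\G$ the function $\phi^*(\cdot,q)$ is a section of $I$.
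\end{lm}

\begin{proof}
As we saw in the proof of Lemma \ref{FM}, the $\phi(\cdot,p)$ with $p$ unmarked suffice to generate $I$. Thus \eqref{T1} gives
\begin{equation}\label{incl}
\theta(z-U)\cdot TI\subset\p_2\theta\cdot I+(\theta).
\end{equation}
Use $x^*$ as a local coordinate at $P_2$ and write $\phi^*=\sum_{k\ge0}\varphi_k(z)(x^*)^k$. Then $\varphi_0=\theta\in I$, and by \eqref{T4}
$$\p_2\theta\cdot\varphi_{k+1}\equiv\theta(z-U)\,T\varphi_k .$$
If $\varphi_k\in I$, then \eqref{incl} shows that $\p_2\theta\cdot\varphi_{k+1}\in\p_2\theta\cdot I+(\theta)$. Since $\p_2\theta$ is not a zero divisor modulo $\theta$, and $\theta\in I$, we get $\varphi_{k+1}\in I$. So all $\varphi_k$ lie in $I$. The sections of a coherent ideal form a closed subspace of the space of holomorphic functions. The lemma now follows by analytic continuation in $q$.
\end{proof}

\begin{lm}
For general $q$ there is an expansion \eqref{exp}.
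\end{lm}

\begin{proof}
By Lemmas \ref{ideal} and \ref{FM}(2), there are constants $\gamma_p$ such that
$$\chi_n(z)=\psi^*_n(z,q)-\sum_{p\in Z}\gamma_p\,e^{\ell_p(z)}\psi_n(z,p),\qquad z\in z_0+\fa,$$
vanishes for $n=0$. By \eqref{T1} and \eqref{T4},
$$(\p_2\theta)_n\,\chi_n=\theta_{n-1}\,\chi_{n+1}\pmod{\theta_n}$$
for all $n$. If $\chi_n=0$, it follows that $\chi_{n+1}/\theta_n$ and $\chi_{n-1}/\theta_{n-1}$ are holomorphic. Under $\Lambda\cap\fa$ these functions have the multipliers of $\theta(z+q-P_1)/\theta(z)$ and $\theta(z+q-P_2)/\theta(z)$ respectively. For general $q$ they are thus sections of nontrivial bundles in $\Pic^0(Y_0)$, and they vanish. By induction in both directions, all $\chi_n$ are zero.
\end{proof}

We apply Lemmas \ref{degree} and \ref{recon} with $r=1$. The degree $d$ divides the number of components of $Y$. Under $(C)$, either $\G=\G'$ or $\G$ is a double cover of $\G'$, and in both cases $\G$ has an involution.

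If $Y$ is connected, then $d=1$ and $L_z\otimes\s^*L_z=\omega_\G$ on $Y$. Hence $A$ lies in the identity component of $\ker(1+\s)$, which is also that of $\ker\Nm$. Since $A$ contains $U=\s(P_1)-P_1$, the involution $\s$ has fixed points. This completes the proof of Theorem \ref{main2}.\qed

\medskip
As a consequence, the direction $W$ can be dropped from Theorem \ref{main1} when the divisors are in general position.

\begin{cor}
Assume condition $(A)$ of Theorem \ref{main1}. Let \eqref{B1} hold on a coset $Y$ of a positive-dimensional algebraic subgroup which contains $U$ and has at most two components. Suppose that $\theta(z-b)$ and $\theta(z-a)\theta(z-c)\theta(z+c)$ define divisors on $Y$ without common components. Then $X$ is the Jacobian of a curve with involution.
\end{cor}

\begin{proof}
Multiply \eqref{T1} at $p=Q_1$ by $\rho^*$, and \eqref{T2} at $p=Q_2$ by $\rho$. Together with \eqref{B1'} this gives $\rho\rho^*(\p_1\theta-\kappa\,\p_2\theta)\equiv0$ on $Y-b$ for some $\kappa\ne0$. The factor $\rho\rho^*$ is not a zero divisor modulo $\theta$. So Theorem \ref{main2} applies to $Y-b$.
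\end{proof}

\section{Proof of Theorem \ref{main3}}

All the examples are triple covers $f:\G\to\EE$ of an elliptic curve. In this section $A=f^*\Pic^0(\EE)$. It is an elliptic curve with $\Theta\cdot A=3$.

\subsection*{The number of components}
Choose $\ZZ$-independent points $p,q\in\EE$ and an even integer $\nu\ge64$. Let $C\to\PP^1=\EE/\{\pm1\}$ be a triple cover which is totally ramified over the images of $p,q$ and simply ramified over $\nu$ further general points. The curve $\G_*=\EE\times_{\PP^1}C$ is smooth and connected, of genus $g=\nu+5$. Its projection to $\EE$ has $2\nu$ simple branch points, and is totally ramified at points $P_1,P_2,Q_1,Q_2$ over $p,-p,q,-q$.

The involution $\s=(-1,{\rm id})$ of $\G_*$ exchanges these points in pairs and acts on $A$ as $-1$. It has twelve fixed points, so $\deg\eta=6$ and the four marked points are ordinary. The points $3U$ and $3W$ lie in $A$ and have infinite order. Hence $\langle U,W\rangle$ and $\langle U\rangle$ have identity component $A$, and at most nine and three components respectively. By Lemma \ref{prym} and the first parts of Sections \ref{s1} and \ref{s2}, for general $z_0\in\Pi$ conditions $(A)$ and $(B)$ of the two theorems hold for $z_0+b+\langle U,W\rangle$ and $z_0+\langle U\rangle$.

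Now move the $2\nu$ simple branch points independently in small discs, and move $z_0$ in the Jacobian. Keep $\EE,p,q,\alpha,\kappa$ fixed. The parameter space has dimension $2\nu+g$. The requirements on non-vanishing and on common components are open. Equation \eqref{B1'} asks that sections of line bundles of degree $6$ vanish on nine translates of $A$, which amounts to $54$ equations. Equation \eqref{B2'} is imposed on three schemes of length $3$, which gives $9$ more.

The solutions thus form an analytic set of dimension at least $2\nu+g-63>\nu+g$ at the initial point. The parameters for which the branch set is invariant under $-1$ form a set of dimension $\nu+g$. So there is a solution $\G$ whose branch set is not invariant under $-1$.

Suppose that $\G$ has an involution. By the Castelnuovo--Severi inequality, a curve with two inequivalent maps of degree $3$ to elliptic curves has genus at most $10$. Hence the involution descends to $\EE$. It is nontrivial there, because $\deg f$ is odd. It preserves the branch set and the set $\{\pm p,\pm q\}$. As $p,q$ are independent, the only involution of $\EE$ preserving the latter set is $-1$. This is a contradiction.

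So $\G$ has no involution. By Theorems \ref{main1} and \ref{main2}, the numbers of components are exactly nine and three. This proves (1).

\subsection*{One discrete direction}
We use spectral curves of the three-particle elliptic Ruijsenaars--Schneider system \cite{kz95,pen}. Let $\xi\in\Pic^0(\EE)$ have infinite order. On the surface $\PP(\OO\oplus\xi)$ let $C_1,C_2$ be the two disjoint sections and $F_0$ a fibre. The system $|3C_1+F_0|$ is spanned by the divisors $(3-j)C_1+jC_2+F_j$, $0\le j\le3$, where the $F_j$ are distinct fibres. Its base points are $P_1=C_1\cap F_3$ and $P_2=C_2\cap F_0$.

A general member $\G$ meets $C_i$ transversally at $P_i$ and nowhere else. By Bertini's theorem and adjunction it is a smooth connected curve of genus $3$. We have $U=P_2-P_1=\pm f^*\xi$, so $\langle U\rangle=A$.

Modulo the action of $\CC^*$ on the surface, the quadruples $(\G,f,P_1,P_2)$ depend on four parameters. So do the curves $\G$ themselves. Indeed, up to isomorphism a curve has only countably many maps $f$. For each of them there are finitely many pairs $P_1\ne P_2$ with $P_2-P_1\in A$. Otherwise $\G\to X/A$ would factor through a double cover of a curve of genus $2$, with Prym variety $A$, and we would have $\Theta\cdot A=2$.

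A very general $\G$ in this family has no involution. A hyperelliptic involution descends to a reflection of $\EE$ preserving the branch divisor. That divisor has degree $4$, so such covers depend on at most three parameters. Any other involution gives an elliptic curve $A'\subset X$ with $\Theta\cdot A'=2$. Then $X$ is isogenous to a product of three elliptic curves, and such ppav form countably many families of dimension three.

Fix a very general $\G$. It is a plane quartic, and $\Theta$ is smooth. No translate of $A$ lies in $\Theta$, for it would lie in $\Theta\cap(\Theta+U)$, which is a union of two copies of $\G$.

To prove (2), take a general $Q_1$ and a point $Q_2$ with
$$f(Q_1)+f(Q_2)=f(P_1)+f(P_2).$$
Then $\rho$ and $\rho^*$ cut out linearly equivalent divisors of degree $3$ on each translate of $A$. Let $Q_1+Q_2+R+R'$ be a canonical divisor, and define $z_0$ by $L_{z_0}=\OO(Q_1+R)$. The classes $P_i+R$ and $\omega_\G(-P_i-R')$ are effective, so both $\rho$ and $\rho^*$ vanish at $z_0$ and at $z_0+U$. Their divisors on $z_0+A$ therefore coincide. Hence $\rho\,T\rho^*/(\rho^*\,T\rho)$ is a nonzero constant on $z_0+A$. This is \eqref{B1'}, and (2) holds with $\zeta=z_0+b$.

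To prove (3), let $P_1+P_2+R+R'$ be the divisor of a holomorphic differential $\omega$. Put $L_\zeta=\OO(P_1+R)$ and $Y=\zeta+A$. Both $\zeta$ and $\zeta+U$ lie on $\Theta$, and at both points $d\theta$ is proportional to $\omega$. So $\p_1\theta$ and $\p_2\theta$ vanish at these points. If $Y$ were tangent to $\Theta$ at one of them, it would be tangent at both, contrary to $\Theta\cdot Y=3$. Thus $\Theta\cap Y$ consists of three distinct points.

After exchanging the names of $P_1,P_2$ if necessary, at the third point either $\p_1\theta=0$ or $\p_1\theta\,\p_2\theta\ne0$. In both cases \eqref{B2'} holds for some $\kappa\ne0$. This proves (3).

\subsection*{The flex}
Let $\wp(t)$ be the Weierstrass function of $\EE$, with invariants $g_2,g_3$. Consider the spectral curve $\G$ of the three-particle elliptic Calogero--Moser system \cite{kr-cm},
\begin{equation}\label{cm}
k^3-3\wp\,k-\wp'+s_1k+s_0=0.
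\end{equation}
In the coordinates $k$ and $w=k^2-\wp$ it is given by
\begin{equation}\label{quartic}
\bigl(-2k^3+(3w+s_1)k+s_0\bigr)^2-4(k^2-w)^3+g_2(k^2-w)+g_3=0.
\end{equation}
This is a quartic with leading form $-k^2(4s_1k^2+3w^2)$, in which $w^3$ has coefficient $4$. So it is smooth at infinity when $s_1\ne0$. By generic smoothness applied to \eqref{cm}, its affine part is smooth for general $s_0$.

We show that the general curve \eqref{quartic} has no automorphisms. Among stable curves this property is open \cite{dm}, so one stable example suffices. Take $g_2=4/3$ and $g_3=-8/27$, where the Weierstrass cubic is parametrized by $\wp=v^2-2/3$, $\wp'=-2v(v^2-1)$. Let $H(u)=u^3+(s_1-1)u+s_0$ be general, with roots $e_1,e_2,e_3$. For $k=u+v$, equation \eqref{cm} becomes
$$v=-\frac{H(u+1)+H(u-1)}{H(u+1)-H(u-1)}.$$
This gives a birational parametrization of degree four,
$$k=\frac{2u^3-2u-s_0}{3u^2+s_1},\qquad w=\frac{u^4-(s_1+4)u^2-2s_0u}{3u^2+s_1}+\frac23,$$
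so the quartic is irreducible. Both values $u=e_i\pm1$ are mapped to the point $(k,w)=(e_i,e_i^2-1/3)$. Since the arithmetic genus is $3$, these three points are nodes, and there are no other singularities.

An automorphism of this curve is a M\"obius transformation permuting the pairs $\{e_i+1,e_i-1\}$. The cross-ratio of the $i$th and $j$th pairs is $(e_i-e_j)^2/((e_i-e_j)^2-4)$, and it is inverted when one of the two pairs is reversed. For general $H$ these three numbers and their inverses are all distinct. So an automorphism preserves each pair, and it reverses all of them or none. In the first case it sends $e_i-1$ to $e_i+1$ for each $i$. It is then $u\mapsto u+2$, which does not reverse the pairs. Hence the only automorphism is the identity.

Now take a general smooth $\G$. The substitution $k=t^{-1}+u$ turns \eqref{cm} into
$$tu^3+3u^2+O(t)\,u+s_1+O(t)=0.$$
Two of the roots are holomorphic at $t=0$. The third has principal part $-3/t$ and defines a point $P\in\G$. Since $k$ is a rational function on $\G$, the class in $H^1(\G,\OO)$ of a simple pole at $P$ is pulled back from $H^1(\EE,\OO)$. In other words, the tangent direction to the Abel image at $P$ is tangent to $A$.

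Write the Abel map in a local coordinate $\tau$ at $P$ as
$$p-P=-\tau U-\tfrac12\tau^2V+O(\tau^3).$$
Then $U,V$ are the directions of the first two KP flows. A change of $\tau$ adds an arbitrary multiple of $U$ to $V$.

Let $2P+R+R'$ be a canonical divisor. Put $L_\zeta=\OO(P+R)$ and $Y=\zeta+A$. The classes $p+R$ and $\omega_\G(-p-R')$ are effective, so $\theta(\zeta\pm(p-P))=0$ for all $p$. Expanding both identities up to order $\tau^3$, we find
$$\theta=\p_U\theta=\p_U^2\theta=\p_V\theta=\p_U\p_V\theta=0\qquad\text{at }\zeta.$$
The curve $Y$ does not lie in $\Theta$, for it would then lie in $\{\theta=\p_U\theta=0\}$, which is a union of two copies of $\G$. Hence $\Theta\cap Y$ is the point $\zeta$ with multiplicity three.

Along $Y$ the function $\p_U\theta$ vanishes at $\zeta$ to order exactly two, and $\p_V\theta$ to order at least two. Adding a suitable multiple of $U$ to $V$, we make $\p_V\theta$ vanish to order at least three. Then \eqref{flex} holds on the scheme $\Theta\cap Y$. This proves (4) and completes the proof of Theorem \ref{main3}.\qed

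\begin{thebibliography}{99}

\bibitem{acs} R.~Auffarth, G.~Codogni, R.~Salvati Manni, \emph{The Gauss map and secants of the Kummer variety}, Bull. Lond. Math. Soc. \textbf{51} (2019), 489--500; arXiv:1706.01870.

\bibitem{bn} D.~Ben-Zvi, T.~Nevins, \emph{From solitons to many-body systems}, Pure Appl. Math. Q. \textbf{4} (2008), 319--361.

\bibitem{dm} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{gk} S.~Grushevsky, I.~Krichever, \emph{Integrable discrete Schr\"odinger equations and a characterization of Prym varieties by a pair of quadrisecants}, Duke Math. J. \textbf{152} (2010), 317--371.

\bibitem{kr-cm} I.~Krichever, \emph{Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. \textbf{14} (1980), 282--290.

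\bibitem{kr-schot} I.~Krichever, \emph{Integrable linear equations and the Riemann--Schottky problem}, in: Algebraic Geometry and Number Theory, Birkh\"auser, Boston, 2006.

\bibitem{kr-tri} I.~Krichever, \emph{Characterizing Jacobians via trisecants of the Kummer variety}, Ann. of Math. \textbf{172} (2010), 485--516.

\bibitem{kr-inv} I.~Krichever, \emph{Characterizing Jacobians of algebraic curves with involution}, arXiv:2109.13161.

\bibitem{kr-icm} I.~Krichever, \emph{Abelian pole systems and Riemann--Schottky-type problems}, Proc. Int. Cong. Math. 2022, Vol.~2, 1122--1153.

\bibitem{kn} I.~Krichever, N.~Nekrasov, \emph{Novikov--Veselov symmetries of the two-dimensional $O(N)$ sigma model}, arXiv:2106.14201.

\bibitem{kz95} I.~Krichever, A.~Zabrodin, \emph{Spin generalization of the Ruijsenaars--Schneider model, the non-abelian 2D Toda chain, and representations of the Sklyanin algebra}, Russian Math. Surveys \textbf{50} (1995), 1101--1150.

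\bibitem{kz} I.~Krichever, A.~Zabrodin, \emph{Kadomtsev--Petviashvili turning points and CKP hierarchy}, arXiv:2012.04482.

\bibitem{kz2} I.~Krichever, A.~Zabrodin, \emph{Constrained Toda hierarchy and turning points of the Ruijsenaars--Schneider model}, Lett. Math. Phys. \textbf{112} (2022), 23.

\bibitem{mukai} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{mum1} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem{mum2} D.~Mumford, \emph{Prym varieties I}, in: Contributions to Analysis, Academic Press, 1974, 325--350.

\bibitem{pen} M.~Penciak, \emph{Spectral description of the spin Ruijsenaars--Schneider system}, arXiv:1909.08107.

\bibitem{shiota} T.~Shiota, \emph{Characterization of Jacobian varieties in terms of soliton equations}, Invent. Math. \textbf{83} (1986), 333--382.

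\bibitem{wel} G.~Welters, \emph{A criterion for Jacobi varieties}, Ann. of Math. \textbf{120} (1984), 497--504.

\end{thebibliography}

\end{document}
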